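\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\h}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Fourteen off-shell supercharges for the\\ non-Abelian tensor multiplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We take the background vector field of the non-Abelian 6d $(2,0)$ tensor multiplet in flat space to be constant and lightlike. We show that the theory is then equivalent to a Chern-Simons theory for an unconstrained connection on a superspace with three odd coordinates. Fourteen of the 24 supercharges, eleven Poincar\'e and three special conformal, act linearly on this connection. They close off-shell simultaneously, on $24+24$ component fields. This exceeds the nine supercharges that are known to close for a spacelike vector field. We also show that no finite set of auxiliary fields can add a fifteenth supercharge to these fourteen, or close any choice of more than sixteen.
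\end{abstract}

\section{Introduction}
No Lagrangian with the full 6d superconformal symmetry is known for several M5 branes. A classical non-Abelian tensor multiplet does exist if one picks a vector field $V$ and requires every field to be invariant along it \cite{LP}. Gustavsson \cite{G18} treated $V$ as a background field and obtained superconformal transformations, whose parameters are the conformal Killing spinors with $\La_V\epsilon=0$. He also took off-shell the $(1,0)$ tensor multiplet and the adjoint hypermultiplet that together make up the $(2,0)$ multiplet.

That off-shell result has two limitations. First, the tensor multiplet variations contain $V_M/V^2$, so $V$ cannot be lightlike. Yet among constant vector fields in flat space, only the lightlike ones leave any special conformal supersymmetry unbroken. Second, the hypermultiplet variations contain extra spinors, as in \cite{Berk,HST}, that solve quadratic constraints and are not linear in $\epsilon$. The square of each supercharge then closes, but the supercharges do not close together. On a free hypermultiplet in four dimensions, auxiliary fields of this type close at most five supercharges at a time \cite{HG}.

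One may then ask how many supercharges can close simultaneously on the $(2,0)$ multiplet with finitely many auxiliary fields. For constant spacelike $V$ the theory is 5d maximal super Yang-Mills. The relaxed hypermultiplet \cite{relaxed} gives eight, and the best result that we know of is the nine inherited from ten dimensions \cite{Berk,Evans,BBBM,HG}. For constant lightlike $V$ the Lagrangian was found in \cite{LO}, and it has 24 supercharges \cite{LM}. It has been extended to curved backgrounds \cite{LOr,G20,G23}, but these papers do not close the algebra off-shell.

In this paper we let $V$ be constant and lightlike in $\R^{1,5}$, and we let the gauge algebra be compact and semisimple. We prove two statements.
\begin{enumerate}
\item There is a cubic action, with twelve bosonic and eight fermionic adjoint auxiliary fields, that reduces to the action of \cite{LO} when these are eliminated. Fourteen of the 24 supersymmetries extend to symmetries of this action that are linear in the parameter. Without any use of the equations of motion they close, up to gauge transformations, on
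\begin{equation}
\mathfrak{s}=osp(3|2)\ltimes\R^{8|8}. \label{alg}
\end{equation}
Eleven of them are Poincar\'e and three are special conformal.
\item No formulation with finitely many auxiliary fields, in the sense of section \ref{sec:bound}, closes these fourteen supercharges together with a further one. No such formulation closes more than sixteen supercharges.
\end{enumerate}

Our action is a Chern-Simons form contracted with the three K\"ahler forms of $\R^4$. Its bosonic relatives are K\"ahler-Chern-Simons theory \cite{NS}, the $G_2$ Chern-Simons functional \cite{DT} and the functional of hyperk\"ahler Floer theory \cite{HNS}. Chern-Simons actions in superspace are also an old idea, see \cite{Siegel}. In harmonic superspace, with infinitely many auxiliary fields, they describe 4d $\mathcal N=3$ Yang-Mills \cite{GIKOS} and selfdual $\mathcal N=4$ Yang-Mills \cite{Sok}. What we add is the pairing of the three K\"ahler forms with three odd coordinates, which requires neither harmonics nor constraints. The second statement is a counting argument in the spirit of Siegel and Ro\v{c}ek \cite{SR}.

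\section{Review of the lightlike $(2,0)$ theory}\label{sec:review}
As in \cite{G18}, we use 11d gamma matrices $\Gamma^M$ and $\h\Gamma^A$, $A=1,\dots,5$, and Majorana spinors with 6d chiralities $\Gamma\Psi=\Psi$ and $\Gamma\epsilon=-\epsilon$. Our supersymmetry parameters anticommute, and $D_M=\partial_M+[A_M,\bullet]$. The invariant inner product of the gauge algebra is understood in a product of two fields. A dot means $\partial_t$, and $\simeq$ means equality up to total derivatives. We take
\[
ds^2=-2\,dt\,dy+dx^idx^i,\qquad V=\partial_y,\qquad i=1,\dots,4 .
\]
All fields are independent of $y$, and $A_y=0$. The Lagrangian of \cite{LO}, with spinor conventions as in eq.~(2.16) of \cite{G23}, is
\begin{align}
\La_0={}&\tfrac12F_{ti}F_{ti}+\tfrac12G_{ij}F_{ij}-\tfrac12D_i\phi^AD_i\phi^A\nonumber\\
&+\tfrac i2\bar\Psi\Gamma^MD_M\Psi+\tfrac i2V_M\bar\Psi\Gamma^M\h\Gamma^A[\Psi,\phi^A]. \label{L6}
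\end{align}
The multiplier $G_{ij}$ accounts for the three components of the selfdual tensor field that are not contained in $F_{MN}$. It has the same duality as $\Gamma_{ij}$ has on spinors $\Psi$ with $\Gamma^t\Psi=0$. The conformal Killing spinors with $\La_V\epsilon=0$ are
\begin{equation}
\epsilon=\epsilon_0+x^M\Gamma_M\eta,\qquad \Gamma^t\eta=0. \label{CKS}
\end{equation}
For each of these $16+8$ parameters the action is invariant under
\begin{equation}
\delta\phi^A=i\bar\epsilon\h\Gamma^A\Psi,\qquad \delta A_M=i\bar\epsilon\Gamma_{MN}\Psi V^N, \label{var6}
\end{equation}
together with variations of $\Psi$ and $G_{ij}$ that are given in eq.~(3.17) of \cite{LM} and eq.~(3.24) of \cite{G23}.

\subsection{Quaternionic notation}
Let $W$ be the eight-dimensional real space of spinors with $\Gamma\chi=\chi$ and $\Gamma^y\chi=0$. On it we define
\[
\ip{\chi}{\chi'}=-i\bar\chi\Gamma^t\chi',\qquad \gamma^A\chi=\h\Gamma^A\chi,\qquad \chi e_i=\Gamma^i\Gamma^4\chi .
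\]
We multiply all odd quantities by a common phase that makes the form $\ip{\bullet}{\bullet}$ real and positive. From now on a product of real odd quantities counts as real.

With a suitable orientation of $\R^4$, the $e_i$ act as right multiplication by the quaternion units $e_1,e_2,e_3$ and $e_4=1$. The $\gamma^A$ are symmetric, obey the Clifford algebra and commute with the $e_i$. This Clifford algebra is $M_2(\Ha)\oplus M_2(\Ha)$, and every automorphism of $\Ha$ is inner. Hence these properties determine $W$ up to isomorphism and the sign of $\gamma^5$.

We identify a vector $v_i$ with the quaternion $v=v_ie_i$ and write $v\cdot w=v_iw_i$. Left multiplication by $e_a$, $a=1,2,3$, is an antisymmetric matrix $J^a_{ij}$. These three matrices have the same duality, and
\[
J^aJ^b=-\delta^{ab}+\ve_{abc}J^c,\qquad F_{ij}e_i\bar e_j=2\mu^ae_a,\qquad \mu^a:=\tfrac12J^a_{ij}F_{ij}.
\]
We decompose the spinors as
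\[
\Psi=\chi+\Gamma^4\Gamma^t\lambda,\qquad \epsilon=\Gamma^4\alpha+\Gamma^t\beta,\qquad \chi,\lambda,\alpha,\beta\in W.
\]
The matrix $\Gamma^j\Gamma^i$ acts on the second term of $\Psi$ as $\lambda\mapsto\lambda e_i\bar e_j$, so $G_{ij}$ multiplies the components $\mu^a$. Using $\Gamma_y=-\Gamma^t$, $\Gamma_t=-\Gamma^y$ and $\overline{\Gamma^M\chi}=-\bar\chi\Gamma^M$, we get
\begin{align}
\La_0\simeq{}&\tfrac12F_{ti}F_{ti}-G_a\mu^a-\tfrac12D_i\phi^AD_i\phi^A\nonumber\\
&-\tfrac12\ip{\chi}{D_t\chi+\gamma^A[\phi^A,\chi]}-\ip{\chi}{D_i\lambda\,e_i}. \label{L0}
\end{align}
The variations (\ref{var6}) become
\begin{align}
\delta A_i&=-\ip{\alpha e_i}{\chi},\nonumber\\
\delta A_t&=\ip{\alpha}{\lambda}-\ip{\beta}{\chi},\label{var0}\\
\delta\phi^A&=\ip{\alpha}{\gamma^A\lambda}+\ip{\beta}{\gamma^A\chi},\nonumber
\end{align}
and (\ref{CKS}) says that
\begin{equation}
\alpha=\alpha_0+t\dot\alpha,\qquad \beta=\beta_0-\tfrac12\dot\alpha x, \label{par}
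\end{equation}
with constant $\alpha_0,\dot\alpha,\beta_0\in W$. The special conformal parameter is $\dot\alpha$.

We will need only the following properties of the remaining variations. They are gauge covariant polynomials, linear in $\alpha,\dot\alpha,\beta$ with numerical coefficients. They also preserve the two scaling weights
\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
\partial_t,A_t,\phi&\partial_i,A_i&\chi&\lambda&G&\alpha&\beta\\ \hline
(2,0)&(0,1)&(1,1)&(3,0)&(4,0)&(-1,0)&(1,-1)
\end{array} \label{weights}
\end{equation}

\section{Gauge symmetry in superspace}
To $t$ and $x^i$ we add three odd coordinates $\theta^a$, with derivatives
\[
\D_a=\frac{\partial}{\partial\theta^a}+\theta^a\partial_t,\qquad \{\D_a,\D_b\}=2\delta_{ab}\partial_t .
\]
We put $\Theta_a=\frac12\ve_{abc}\theta^b\theta^c$ and $\Theta=\theta^1\theta^2\theta^3$, so that
\begin{equation}
\theta^a\theta^b=\ve_{abc}\Theta_c,\quad \theta^a\Theta_b=\delta_{ab}\Theta,\quad
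\frac{\partial\Theta_b}{\partial\theta^a}=-\ve_{abc}\theta^c,\quad \frac{\partial\Theta}{\partial\theta^a}=\Theta_a. \label{theta}
\end{equation}
The integral $\int d^3\theta$ picks out the coefficient of $\Theta$.

Our fields are four even superfields $\A_i$ and three odd superfields $\A_a$ with values in the gauge algebra. They obey no constraints. We define $\nabla_i=\partial_i+[\A_i,\bullet]$ and $\nabla_a=\D_a+[\A_a,\bullet]$, with curvatures
\[
\F_{ij}=\partial_i\A_j-\partial_j\A_i+[\A_i,\A_j],\qquad \F_{aj}=\D_a\A_j-\nabla_j\A_a .
\]
The action is
\begin{equation}
S=\frac12\int dt\,d^4x\,d^3\theta\;J^a_{ij}\left(\A_i\D_a\A_j-\A_a\F_{ij}\right). \label{S}
\end{equation}
Integration by parts gives its general variation,
\[
\delta S=\int dt\,d^4x\,d^3\theta\;J^a_{ij}\left(\delta\A_i\,\F_{aj}-\tfrac12\delta\A_a\,\F_{ij}\right).
\]
For $\delta\A_i=\nabla_i\Lambda$ and $\delta\A_a=\nabla_a\Lambda$ this vanishes by the Bianchi identity $\nabla_a\F_{ij}=\nabla_i\F_{aj}-\nabla_j\F_{ai}$. So $S$ is gauge invariant.

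The operator $\theta^a\D_a$ counts powers of $\theta$. We can therefore reach the Wess-Zumino gauge $\theta^a\A_a=0$ order by order in $\theta$, by a unique gauge transformation that is trivial at $\theta=0$. This transformation is a local polynomial in the fields. What remains are the ordinary gauge transformations, independent of $\theta$. In this gauge
\begin{align}
\A_i&=A_i+\theta^a\psi_{ai}+\Theta_aK_{ai}+\Theta\rho_i,\nonumber\\
\A_a&=\theta^b\left(\delta_{ab}A_t+X_{ab}\right)+\Theta_b\ell_{ab}+\Theta Y_a, \label{WZ}
\end{align}
where $X_{ab}$ is symmetric and traceless, and $\ell_{ab}$ is traceless. The pair $(A_t,A_i)$ is a gauge field and all other components are adjoint fields. After subtracting one gauge parameter there are $4+5+3+12=24$ bosons and $12+4+8=24$ fermions.

\section{Off-shell superconformal symmetry}
We regard $\A_a$ and $\A_i$ as the values of a one-form $\A$ on $\D_a$ and $\partial_i$, and we look for symmetries among its Lie derivatives. Our ansatz is the even vector field
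\begin{equation}
Z=f\partial_t+\tfrac12(\D_af)\D_a+\zeta^i\partial_i,\qquad \zeta=(b_0+b_cJ^c)x+\xi, \label{Z}
\end{equation}
where $f,b_0,b_c,\xi^i$ are even functions of $t$ and $\theta$ whose coefficients may be odd parameters. The first two terms form the most general vector field on $\R^{1|3}$ that preserves the span of the $\D_a$. Since the matrices $b_0+b_cJ^c$ form an algebra, the vector fields (\ref{Z}) close under the Lie bracket. With $r_c=\frac12\ve_{cab}\D_a\D_bf$ we have
\begin{gather*}
[\D_a,Z]=m_{ab}\D_b+(\D_a\zeta^i)\partial_i,\qquad [\partial_i,Z]=(\partial_i\zeta^j)\partial_j,\\
m_{ab}=\tfrac12\D_a\D_bf=\tfrac12\dot f\delta_{ab}+\tfrac12\ve_{abc}r_c .
\end{gather*}
No $\partial_t$ appears on the right, so the Lie derivative does not involve $\A(\partial_t)$. It reads
\begin{align}
\delta_Z\A_i&=Z\A_i+(\partial_i\zeta^j)\A_j,\nonumber\\
\delta_Z\A_a&=Z\A_a+m_{ab}\A_b+(\D_a\zeta^i)\A_i. \label{dZ}
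\end{align}

\subsubsection*{Invariance of the action}
Consider the Chern-Simons three-form
\[
C(U_1,U_2,U_3)=\sum_{\rm cyclic}\A(U_1)\,d\A(U_2,U_3)+2\A(U_1)[\A(U_2),\A(U_3)].
\]
As $\D_a$ commutes with $\partial_i$, its components $C_{aij}=C(\D_a,\partial_i,\partial_j)$ satisfy
\begin{align*}
J^a_{ij}C_{aij}&=2J^a_{ij}\left(\A_a\partial_i\A_j+\A_i\partial_j\A_a-\A_i\D_a\A_j+\A_a[\A_i,\A_j]\right)\\
&\simeq-2J^a_{ij}\left(\A_i\D_a\A_j-\A_a\F_{ij}\right).
\end{align*}
Thus $S=-\frac14\int J^a_{ij}C_{aij}$. When $\A$ changes by its Lie derivative, so does $C$:
\[
\delta_ZC_{aij}=ZC_{aij}+m_{ab}C_{bij}+(\D_a\zeta^k)C_{kij}+(\partial_i\zeta^k)C_{akj}+(\partial_j\zeta^k)C_{aik}.
\]
For any superfield $L$ we have $(\D_af)\D_aL\simeq3\dot fL$, and hence $ZL\simeq(\frac12\dot f-4b_0)L$. When contracted with $J^a_{ij}$, the last two terms above replace $J^a$ by $2b_0J^a+b_c[J^c,J^a]$. Altogether,
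\begin{align*}
\delta_Z\left(J^a_{ij}C_{aij}\right)\simeq{}&(\dot f-2b_0)J^a_{ij}C_{aij}+\ve_{abc}\left(2b_c-\tfrac12r_c\right)J^b_{ij}C_{aij}\\
&+J^a_{ij}(\D_a\zeta^k)C_{kij}.
\end{align*}
In the last term we dualize $C_{kij}$ to a vector and use the duality of $J^a$. We conclude that $\int J^a_{ij}C_{aij}$ is invariant for every three-form $C$ if and only if
\begin{equation}
b_0=\tfrac12\dot f,\qquad b_c=\tfrac14r_c,\qquad J^a\D_a\zeta=0. \label{cond}
\end{equation}
Every solution of (\ref{cond}) is therefore a symmetry of $S$.

\subsubsection*{Solving the conditions}
We first need some notation. For a triple of quaternions $v=(v_a)$ we define
\[
\pi v=J^av_a,\qquad (Pv)_a=v_a+\tfrac13J^a\pi v,\qquad (Mv)_b=\ve_{abc}J^av_c .
\]
Here $P$ is the orthogonal projection on the eight-dimensional space $\ker\pi$, whose complement consists of the triples $J^aw$. By (\ref{Mid}), $M$ equals $1$ on $\ker\pi$ and $-2$ on the complement.

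The algebra of the $\D_a$ gives $\D_ar_c=\delta_{ac}\D_1\D_2\D_3f+\ve_{cab}\D_b\dot f$. The coefficient of $x$ in $J^a\D_a\zeta$ is then
\[
\tfrac12J^a\D_a\dot f+\tfrac14\left(-3\D_1\D_2\D_3f-2J^a\D_a\dot f\right)=-\tfrac34\D_1\D_2\D_3f .
\]
The imaginary part has cancelled, and we are left with
\[
\D_1\D_2\D_3f=0,\qquad J^a\D_a\xi=0 .
\]
Acting with up to three $\D_a$ on the first equation and putting $\theta=0$, we find that its general solution is
\begin{equation}
f=f_0(t)+2\theta^au_a(t)+\Theta_ag_a,\qquad \partial_t^3f_0=\ddot u_a=\dot g_a=0. \label{f}
\end{equation}
These $6+6$ solutions span $osp(3|2)$, the $\mathcal N=3$ superconformal algebra of the line.

For the second equation we expand $\xi=\xi_0+\theta^a\kappa^0_a+\Theta_ak_a+\Theta\tau$. The four orders in $\theta$ give
\[
\pi\kappa^0=0,\qquad J^b\dot\xi_0+(Mk)_b=0,\qquad J^b\tau-(M\dot\kappa^0)_b=0,\qquad \pi\dot k=0 .
\]
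The second of these is solved by $k_b=\frac12J^b\dot\xi_0$, and then the fourth says $\ddot\xi_0=0$. The two terms in the third are orthogonal, so $\tau=\dot\kappa^0=0$. We get four translations, four Galilei boosts and eight odd constants $\kappa^0\in\ker\pi$.

In total there are $6+8=14$ odd solutions. We can write them as
\begin{equation}
f=2\theta^au_a(t),\qquad \zeta=\theta^a\kappa_a,\qquad \kappa=\kappa^0+\tfrac32(\partial_t\h u)\,x, \label{odd}
\end{equation}
where $\h u=Pu$, that is, $\h u_a=\frac23u_a+\frac13\ve_{abc}u_be_c$.

\subsubsection*{Closure}
The solutions of (\ref{cond}) are the stabilizer of a linear functional on three-forms, so they close under the Lie bracket. Those with $f=0$ form an Abelian ideal and those with $\xi=0$ form $osp(3|2)$. This is the algebra (\ref{alg}). Since (\ref{dZ}) is a Lie derivative,
\begin{equation}
[\delta_Z,\delta_{Z'}]=\delta_{[Z',Z]} \label{closure}
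\end{equation}
holds for arbitrary superfields. Constant $f$ and $\xi$ act as the ordinary translations.

To stay in the gauge (\ref{WZ}), we add to $\delta_Z$ the unique compensating gauge transformation that vanishes at $\theta=0$. The two sides of (\ref{closure}) then differ by a field dependent gauge transformation. It preserves the gauge condition, so it is an ordinary one. The fourteen supersymmetries thus close off-shell on the $24+24$ component fields.

\section{Recovering the $(2,0)$ tensor multiplet}
It remains to show that (\ref{S}) is the theory of section \ref{sec:review}, and that the transformations (\ref{odd}) are among its 24 supersymmetries.

\subsection{The Lagrangian}
We write $\A_i=A_i+a_i$ in (\ref{S}). Up to total derivatives and a term linear in $\theta$, the integrand including the factor $\frac12$ is
\[
-\A_a\mu^a+J^a_{ij}\,a_i\left(\theta^a\dot A_j-D_j\A_a\right)+\tfrac12J^a_{ij}\,a_i\nabla_aa_j .
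\]
We let $D$ and $F_t$ denote the vectors with components $D_i$ and $F_{ti}$, and we define
\[
E_{ab}=\delta_{ab}F_t-DX_{ab},\qquad j_b=J^aE_{ab}.
\]
Using (\ref{theta}), the coefficient of $\Theta$ is
\begin{align}
\La={}&-Y_a\mu^a+K_b\cdot j_b+\tfrac12K_b\cdot(MK)_b+\rho\cdot\pi\psi-\psi_b\cdot J^aD\ell_{ab}\nonumber\\
&-\tfrac12\ve_{bcd}\,\psi_c\cdot J^a\left(\delta_{ab}D_t\psi_d+[X_{ab},\psi_d]\right). \label{Lcomp}
\end{align}

Let $s^A$ be a basis of symmetric traceless $3\times3$ matrices with $\tr s^As^B=\frac32\delta^{AB}$. In appendix \ref{app:id} we show that
\[
\gamma^A=-2Ps^AP
\]
obey the Clifford algebra on $\ker\pi$. They are symmetric and commute with right multiplication. After changing the sign of $s^5$ if necessary, we can therefore identify $\ker\pi$ with $W$. We also show there that $\ell\mapsto\h\ell$, the projection under $P$ of the triple $v_b=\ell_{ab}e_a$, is an isomorphism from traceless matrices to $W$. So we may introduce new fields by
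\begin{equation}
X=\phi^As^A,\qquad \psi_a=\sqrt{\tfrac32}\,\chi_a+J^a\sigma,\qquad \h\ell=\sqrt{\tfrac32}\,\lambda, \label{dict}
\end{equation}
with $\chi,\lambda\in W$.

We begin with the bosons. Completing the square with $K'=K+M^{-1}j$ leaves the term $-\frac12|j|^2+\frac14|\pi j|^2$, by (\ref{Mid}). We have $\pi j=-E_{aa}=-3F_t$ and
\begin{align*}
|j|^2&=E_{ab}\cdot E_{ab}-\ve_{acd}E_{ab}\cdot J^dE_{cb}\\
&\simeq3F_t\cdot F_t+\tfrac32D\phi^A\cdot D\phi^A-\ve_{acd}\,\mu^d[X_{ab},X_{cb}].
\end{align*}
In the last step $F_t$ dropped out of the second term because $X$ is symmetric, and we integrated by parts using $J^d_{ij}D_iD_j=[\mu^d,\bullet]$. The bosonic part of (\ref{Lcomp}) is then
\[
\tfrac34F_t\cdot F_t-\tfrac34D\phi^A\cdot D\phi^A-\tfrac32G_a\mu^a+\tfrac12K'_b\cdot(MK')_b,
\]
where $G_d=\frac23Y_d-\frac13\ve_{acd}[X_{ab},X_{cb}]$.

For the fermions we note that $\rho\cdot\pi\psi=-3\rho\cdot\sigma$. After an integration by parts, every other term that contains $\sigma$ is absorbed by a local shift $\rho\to\rho'$. In the remaining terms $\psi$ lies in $W$. The term with $\ell$ becomes $-\frac32\ip{\chi}{D_i\lambda\,e_i}$. By (\ref{Nid}), the second line of (\ref{Lcomp}) becomes $-\frac34\ip{\chi}{D_t\chi+\gamma^A[\phi^A,\chi]}$. Comparing with (\ref{L0}), we have shown that
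\begin{equation}
\La\simeq\tfrac32\La_0+\tfrac12K'_b\cdot(MK')_b-3\rho'\cdot\sigma. \label{equiv}
\end{equation}
The change of variables is polynomial and triangular, so its inverse is polynomial too. The twelve bosons $K'$ and the eight fermions $\rho',\sigma$ are auxiliary fields, with equations of motion $K'=\rho'=\sigma=0$.

\subsection{The supersymmetry variations}
\subsubsection*{The gauge field and the scalars}
We insert (\ref{WZ}) and (\ref{odd}) in (\ref{dZ}), and read off $\delta\A_i$ at $\theta=0$ and the coefficient of $\theta^a$ in $\delta\A_b$. The compensating gauge transformation leaves the former unchanged and changes only the antisymmetric part of the latter. We get
\begin{equation}
\delta A_i=u_a\psi_{ai},\qquad
\delta\left(\delta_{ab}A_t+X_{ab}\right)=u_c\,\ve_{cd(a}\ell_{b)d}-\kappa_{(a}\cdot\psi_{b)} . \label{varcomp}
\end{equation}
We take the trace of the second equation, and we contract it with $\frac23s^A_{ab}$. By (\ref{ulid}) the results are
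\[
\delta A_t=-\ip{\h u}{\h\ell}-\tfrac13\ip{\kappa}{P\psi},\qquad
\delta\phi^A=-\ip{\h u}{\gamma^A\h\ell}+\tfrac13\ip{\kappa}{\gamma^AP\psi}.
\]
At $\sigma=0$ we also have $\delta A_i=\ip{\h ue_i}{\psi}$. With (\ref{dict}), these are the variations (\ref{var0}) for
\begin{equation}
\alpha=-\sqrt{\tfrac32}\,\h u,\qquad \beta=\tfrac1{\sqrt6}\,\kappa . \label{match}
\end{equation}
The dependence of $\kappa$ on $x$ in (\ref{odd}) is exactly the one required by (\ref{par}).

Our fourteen parameters are thus the conformal Killing spinors with $\beta_0$ arbitrary and with $\alpha_0$ and $\dot\alpha$ in the three-dimensional subspace $P\R^3\subset W$. Eleven of them have $\dot\alpha=0$. As a check, the bracket of two of them at $\theta=0$ is
\[
[Z,Z']=2u_au'_a\,\partial_t+\left(u_a\kappa'_{ai}-u'_a\kappa_{ai}\right)\partial_i .
\]
By (\ref{match}) this is the conformal Killing vector $-2i\bar\epsilon\Gamma^M\epsilon'\partial_M$ with $\partial_y$ dropped.

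\subsubsection*{The fermions and the multiplier}
By (\ref{equiv}), our variations restricted to $K'=\rho'=\sigma=0$ are symmetries of $\int\La_0$. They are gauge covariant, because a Lie derivative of $\A$ equals $\iota_Z\F$ plus a gauge transformation with parameter $\A(Z)$, and here $\A(Z)$ vanishes at $\theta=0$. They preserve the weights (\ref{weights}) when $\theta$ is given the weight $(-1,0)$.

Let $\delta'$ be the difference between one of them and the variation of section \ref{sec:review} with the same parameter. It is a symmetry that leaves $A_t,A_i,\phi^A$ fixed, and we will show that it vanishes on-shell. The weights allow only the following terms:
\begin{align*}
\delta'\chi:&\quad F_{ti},\ D_i\phi,\ F_{ij},\\
\delta'\lambda:&\quad F_{ti},\ D_i\phi,\ G,\ D_t\phi,\ [\phi,\phi],\ \phi,\\
\delta'G:&\quad D_t\lambda,\ D_i\lambda,\ [\phi,\lambda],\ \lambda,\ D_t\chi,\ [\phi,\chi].
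\end{align*}
On any bosonic configuration with $\mu^a=0$, invariance of (\ref{L0}) requires
\begin{equation}
D_i\delta'\chi\,\bar e_i=0,\qquad D_t\delta'\chi+\gamma^A[\phi^A,\delta'\chi]+D_i\delta'\lambda\,e_i=0. \label{diff}
\end{equation}

First we take $A_i=0$ and let the other bosons have compact support. The first equation makes $\delta'\chi$ harmonic with compact support, hence zero. The second then does the same for $\delta'\lambda$. On such configurations $F_{ti},D_i\phi,G,D_t\phi,\phi$ take arbitrary values at a given point. So $\delta'\lambda=0$ identically, and $\delta'\chi$ is linear in $F_{ij}$.

Next, $\phi^A$ is arbitrary in (\ref{diff}) and the gauge algebra has no center. So $\delta'\chi$ vanishes whenever $\mu^a=0$, and testing this on constant Abelian field strengths gives $\delta'\chi=n_a\mu^a$ with $n_a\in W$. If we supplement this by a variation of $G_a$ proportional to $n_a$ contracted with the equation of motion of $\chi$, we get a symmetry that vanishes on-shell. We subtract it from $\delta'$.

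What is left varies only $G_a$ and obeys $\int\delta'G_a\,\mu^a=0$. Varying this identity with respect to $A_i$ at $A_i=0$ gives $e_a(\partial_i\delta'G_a)e_i=0$. The compact support argument now shows that $\delta'G_a=0$. This completes the proof of the first statement of the introduction.

\section{An upper bound}\label{sec:bound}
By a formulation with finitely many auxiliary fields we mean the following.
\begin{itemize}
\item The action is local, gauge invariant and translation invariant. It depends on the fields of (\ref{L0}) and on finitely many extra fields in representations of the gauge algebra.
\item Around the vacuum where all fields vanish, the kinetic operator of the extra fields has an inverse that is polynomial in derivatives. Eliminating them gives back (\ref{L0}), up to normalization.
\item A subalgebra of the algebra generated by the 24 supercharges acts, up to ordinary gauge transformations, by local symmetries that preserve this vacuum. Translations act as derivatives. The supersymmetries are gauge covariant, and the Poincar\'e ones have constant coefficients.
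\end{itemize}
In appendix \ref{app:sub} we show that a subalgebra contains all 24 supercharges if it contains more than sixteen, or if it contains our fourteen and one more. So the second statement of the introduction follows once we show that the sixteen Poincar\'e supercharges cannot close. Let us suppose that they do.

We linearize, complexify, and keep the multiplicity space of the adjoint representation of one simple factor of the gauge algebra. This leaves one copy of the free theory, with some extra fields. We replace $\partial_t,\partial_i$ by variables $p_0,p_i$. The polynomial $p^2=p_ip_i$ is irreducible, and we let $\mathcal O$ be the local ring of rational functions whose denominators are not divisible by it. In $\mathcal O$ we can divide by $p_0$, so the fields modulo gauge transformations form a free module $\mathcal X$, represented by the gauge $A_t=0$.

The quadratic action is a form $h$ on $\mathcal X$ with $h(-p)^T=\pm h(p)$ on bosons and fermions respectively. We call the power of $p^2$ in its determinant the order of $h$. Up to constants, the fields $(A_i,G_a)$ contribute $p_0^2(p^2)^3$ to the determinant, the scalars contribute $(p^2)^5$ and the fermions $(p^2)^8$. Eliminating the extra fields changes the determinant by a nonzero constant. Hence $h$ has order $16$.

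Let $Q_r$ and $q_r$, $r=1,\dots,8$, be the supercharges with parameters $\alpha_0$ and $\beta_0$. After rescaling by constants, they obey on $\mathcal X$ the Poincar\'e algebra with $\partial_y=0$,
\[
\{Q_r,Q_s\}=2p_0\delta_{rs},\qquad \{Q_r,q_s\}=2N_{rs},\qquad \{q_r,q_s\}=0,
\]
where $N$ is linear in $p_i$ and $N^TN=p^2$. The combinations $q'_s=q_s-N_{rs}Q_r/p_0$ anticommute with the $Q_r$ and satisfy
\[
\{q'_r,q'_s\}=-2\delta_{rs}\,p^2/p_0 .
\]
Invariance of the action says that $h(v\Phi,\Phi')=-(-1)^{|\Phi|}h(\Phi,v\Phi')$ for every supercharge $v$. The adjoint of a product of two supercharges is therefore $(vw)^\dagger=-wv$. The same holds for the $q'_r$, whose coefficients are even in $p$. We also have $p_0^\dagger=-p_0$, and the adjoint is complex linear.

The four operators
\[
\frac{Q_1Q_2Q_3Q_4}{p_0^2},\quad \frac{Q_1Q_2Q_5Q_6}{p_0^2},\quad \frac{Q_1Q_3Q_5Q_7}{p_0^2},\quad \frac{Q_5Q_6Q_7Q_8}{p_0^2}
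\]
commute, are selfadjoint and square to one. They split $\mathcal X$ into sixteen orthogonal free submodules. The supercharges $Q_4,Q_6,Q_7,Q_8$ reverse four independent combinations of the eigenvalues, so they permute these submodules transitively. Each $Q_r$ is invertible and rescales $h$ by $\pm p_0$. All sixteen submodules thus have the same order, which must be $1$.

Each submodule is preserved by the $q'_r$. Over the field of all rational functions, the operator
\[
I=i\,\frac{p_0}{p^2}\,q'_1q'_2
\]
acts on its bosons and on its fermions, and satisfies $I^2=1$ and $I^\dagger=-I$. Both eigenspaces of $I$ are then null for $h$. In a basis of eigenvectors, $h$ is block off-diagonal, with determinant of the form $\pm d(p)d(-p)$. The change of basis multiplies the determinant by another factor of this form. So the order is even, and we have a contradiction.

\section{Discussion}
For a constant lightlike vector field we have taken the whole non-Abelian $(2,0)$ multiplet off-shell, with fourteen supercharges acting linearly on unconstrained superfields. There is no conflict with the bound of nine in \cite{Berk,HG}. That bound concerns Lorentz invariant super Yang-Mills with bosonic auxiliary fields, whereas (\ref{L0}) is not Lorentz invariant and (\ref{equiv}) also has fermionic auxiliary fields.

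The subspace $P\R^3\subset W$ can be rotated by the $SO(5)$ R-symmetry, which is transitive on the unit sphere of $W$. Any given Poincar\'e supercharge therefore belongs to an off-shell algebra (\ref{alg}). This may be useful for localization, although one will have to choose a contour for $K'$, whose quadratic form has signature $(8,4)$.

Two questions remain open. The largest number of supercharges that can close with finitely many fields is $14$, $15$ or $16$, and we have not determined which. Our algebra cannot be enlarged, but section \ref{sec:bound} does not exclude a different one such as $su(1,1|2)\ltimes\R^{8|8}$. Also, we have worked in flat space and have not improved the count for $V^2\neq0$. It would be interesting to know which of the curved backgrounds of \cite{G18,G23} admit an action like (\ref{S}).

\appendix
\section{Appendices}
\subsection{Quaternion identities}\label{app:id}
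From $J^bJ^a=-\delta^{ab}+\ve_{bac}J^c$ we get
\begin{equation}
(Mv)_b=v_b+J^b\pi v,\qquad (M^{-1}v)_b=v_b+\tfrac12J^b\pi v, \label{Mid}
\end{equation}
and hence $v_b\cdot(M^{-1}v)_b=|v|^2-\frac12|\pi v|^2$.

For $v,w\in\ker\pi$ and any symmetric matrix $s$ we have
\begin{equation}
\ve_{bcd}\,s_{ab}\,v_c\cdot J^aw_d=\left(\delta_{ab}\tr s-2s_{ab}\right)v_a\cdot w_b. \label{Nid}
\end{equation}
Both sides are symmetric in $v,w$ and covariant under $SO(3)$, so we may take $s$ diagonal and $w=v$. Taking the norm of $J^1v_1=-J^2v_2-J^3v_3$ gives $2v_2\cdot J^1v_3=|v|^2-2|v_1|^2$. This and its cyclic permutations prove (\ref{Nid}).

For traceless $s$ we have $(PsP)^2=\frac16\tr s^2$ on $\ker\pi$. To see this, we take $s$ diagonal and write $v_a=J^az_a$ with no sum. Then $\ker\pi$ is the tensor product of $\Ha$ with the plane $z_1+z_2+z_3=0$. Projected on this plane, $s$ becomes a symmetric $2\times2$ matrix with trace $\frac23\tr s=0$. Its square has trace
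\[
\sum_{a,b}s_as_b\left(\delta_{ab}-\tfrac13\right)^2=\tfrac13\tr s^2,
\]
which proves the claim. Polarization gives $\{\gamma^A,\gamma^B\}=2\delta^{AB}$.

If $\h\ell=0$, then $\ell_{ab}e_a=e_bz$ for some quaternion $z$ and all $b$. The real parts show that $z$ is real, so $\ell_{ab}=z\delta_{ab}$, which vanishes for traceless $\ell$. Both spaces have dimension eight, so $\ell\mapsto\h\ell$ is an isomorphism. Explicitly,
\[
\h\ell_b=-\tfrac13\omega_b+\left(\ell_{db}+\tfrac13\ve_{bcd}\,\omega_c\right)e_d,\qquad \omega_c=\ve_{cda}\ell_{ad}.
\]
For symmetric traceless $s$ this gives $s_{ab}\h u_a\cdot\h\ell_b=\frac13s_{ab}(\ve_{acd}u_c\ell_{db}-u_a\omega_b)$. Using $\ell_{db}-\ell_{bd}=-\ve_{dbc}\omega_c$, and $\ip{\h u}{\h\ell}=u_b\,{\rm Re}\,\h\ell_b$, we arrive at
\begin{equation}
\ip{\h u}{\h\ell}=-\tfrac13u_c\,\ve_{cda}\ell_{ad},\qquad
\ip{\h u}{\gamma^A\h\ell}=-\tfrac23s^A_{ab}\,u_c\,\ve_{cda}\ell_{bd}. \label{ulid}
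\end{equation}

\subsection{Subalgebras with many supercharges}\label{app:sub}
The 24 supercharges are those of $osp(8^*|4)$ that commute with $\partial_y$ \cite{ABS}. Modulo $\partial_y$ they generate $osp(4^*|4)\ltimes\R^{8|8}$, where the Abelian ideal consists of the $\beta_0$, the spatial translations and the boosts. The odd part of $osp(4^*|4)$ is parametrized by $\alpha(t)$, and its even part is $sl(2,\R)\oplus sp(2)\oplus sp(1)$.

Our fourteen supercharges generate $sl(2,\R)\oplus so(3)$. This $so(3)$ acts on $\alpha$ as it does on $\lambda$, that is, as on a traceless matrix $\ell_{ab}$. So $W=\mathbf 3\oplus\mathbf 5$, and the ten remaining supercharges form the irreducible representation $(\mathbf 2,\mathbf 5)$. A subalgebra that contains our fourteen and one more therefore contains all 24.

For the other claim we need the brackets of $osp(4^*|4)$, for which we use commuting parameters. The bracket of $\alpha$ and $\alpha'$ has an $sl(2,\R)$ part proportional to $\ip{\alpha}{\alpha'}\partial_t$. Its compact part is proportional to $R(\alpha,\dot\alpha')+R(\alpha',\dot\alpha)$, where
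\[
R(v,v')w=v\,(v'^*w)-v'(v^*w)+w\,{\rm Im}(v^*v'),\qquad v^*w:=\bar v_aw_a\in\Ha .
\]
Covariance fixes the $sp(2)$ and $sp(1)$ terms up to one coefficient each. Their ratio follows from the Jacobi identity, which requires $R(v,v')v$ to be a fixed nonzero multiple of $|v|^2v'$ when $\ip{v}{v'}=0$.

Suppose that a subalgebra has more than sixteen supercharges. Its image in $osp(4^*|4)$ has at least nine. For every $t_0$ the image then contains a nonzero $\alpha=(t-t_0)v$, whose square is proportional to $(t-t_0)^2\partial_t$. So the image contains $sl(2,\R)$, and its odd part is $W'\oplus tW'$. Here $W'\subset W$ has dimension at least five and is preserved by $R(v,v')$ for all $v,v'\in W'$.

By dimension, there is a unit vector $v\in W'$ with $ve_1\in W'$. We write $W=v\C\oplus ve_2\C\oplus v^\perp$, where $\C$ is spanned by $1,e_1$ and $v^\perp$ is the quaternionic line orthogonal to $v\Ha$. On these three summands
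\[
R(v,ve_1)w=-2ve_1(v^*w)+we_1
\]
acts as right multiplication by $-e_1$, $3e_1$ and $e_1$. Hence $W'$ is the sum of $v\C$ and of even-dimensional subspaces of the other two summands. As $\dim W'\geq5$, it contains $v\Ha$ or $v^\perp$.

We now choose a new $v$ in this quaternionic line, and repeat the argument with each of $e_1,e_2,e_3$. It shows that the nonzero space $W'\cap v^\perp$ is invariant under right multiplication, so $W'=W$. The subalgebra thus maps onto $osp(4^*|4)$. Having more than sixteen supercharges, it also contains a nonzero one with $\alpha=0$. Since $sp(2)$ acts irreducibly on the $\beta_0$, it contains all 24.

\end{document}
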